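\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}

\title[]{The Gap Between Values and Synchronous Values of Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helton, Mousavi, Nezhadi, Paulsen and Russell showed that the value of a synchronous game can exceed its synchronous value. We determine how large this gap can be. Among symmetric synchronous games that have value at least $1-\epsilon$ and that check synchronicity with probability $\alpha$, the largest gap is $(1-\alpha)\min\{\sqrt{\epsilon/\alpha},\,1-\alpha\}$ up to universal constants. This holds for all $\alpha$ and $\epsilon$, in both the quantum and the quantum commuting model.

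For the upper bound, we prove that a density that violates synchronicity with probability $\delta$ is within $8\sqrt{\delta}$ of a synchronous density, whatever the numbers of inputs and outputs. This improves the exponent $1/4$ of Marrakchi and de la Salle to the optimal one.

We also give a game with four inputs and two outputs for which no synchronous strategy is optimal, however often synchronicity is checked.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A strategy for a nonlocal game is {\it synchronous} if equal questions always receive equal answers. Such strategies come from traces on C*-algebras \cite{PSSTW,KPS}, which makes them much easier to analyze than general strategies. It is therefore useful to know what the players give up by restricting to them.

Helton, Mousavi, Nezhadi, Paulsen and Russell \cite{HMNPR} showed that the players can give up something even when the game is synchronous and its rules and distribution are symmetric. Their symmetric examples are 2-colouring games of odd cycles, where the gap closes once equal questions are asked with probability $1/5$. For colouring games of complete graphs, Bolduc and Jennings \cite{BJ} showed that it closes by probability $1/2$.

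Upper bounds on the gap come from rounding theorems. Vidick \cite{Vi} proved that a finite dimensional density that violates synchronicity with probability $\delta$ is within $O(\delta^c)$ of a synchronous one, for some $c>0$; see also \cite{Pad}. Lin \cite{Lin} and Marrakchi and de la Salle \cite{MS} extended this to the commuting model. The best general bound that we know is the $O(\delta^{1/4})$ of \cite{MS}. It implies that a game of value $1-\epsilon$ that checks synchronicity with probability $\alpha$ has synchronous value $1-O((\epsilon/\alpha)^{1/4})$. Culf \cite{Cu} obtained the same exponent for projection games. Square-root bounds on values have recently been proved in finite dimensions for particular games built from linear systems, see \cite[Appendix~A.1]{LM1} and \cite[Proposition~5.2]{LM2}. We know of no earlier lower bound that matches any of these estimates.

In this paper we show that the largest possible gap is
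\[ (1-\alpha)\min\{\sqrt{\epsilon/\alpha},\ 1-\alpha\}, \]
up to universal constants, for all $\alpha,\epsilon\in(0,1)$.

In section 2, we fix notation and state this result as Theorem~\ref{main}.

In section 3, we round densities of the form $\tau(F_{x,a}F_{y,b})$, where the $F_x$ are POVM's. Replacing each POVM by a nearby PVM costs a square root in the usual estimate. We show that replacing it by a random one of {\it two} PVM's gives a linear error.

In section 4, we use this to prove the rounding theorem with exponent $1/2$ and deduce the upper bound.

In section 5, we modify the 2-colouring game of a triangle so that its gap is at least $3(1-\alpha)^2/784$ for every $\alpha$. Thus the thresholds found in \cite{HMNPR,BJ} have no analogue for general games.

Finally, in section 6, we construct games that attain the upper bound, up to a constant, for every $\alpha$ and $\epsilon$.

\section{Values of Games}

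We follow the notation of \cite{HMNPR}. A game $G=(I,O,\lambda)$ has finite input and output sets and a rule function $\lambda:I\times I\times O\times O\to\{0,1\}$. All of our games are {\bf symmetric}, $\lambda(x,y,a,b)=\lambda(y,x,b,a)$, and {\bf synchronous}, which here means that $\lambda(x,x,a,b)=1$ exactly when $a=b$. All prior distributions $\pi$ on $I\times I$ are symmetric, and $\mu$ denotes the marginal of $\pi$.

For $t=loc,q,qc$, let $C_t$ be the set of local, finite dimensional quantum, or quantum commuting densities $p(a,b|x,y)$. The {\bf defect} of $p$ at $x$ and its average defect are
\[ \delta_x(p)=\sum_{a\ne b}p(a,b|x,x),\qquad \delta(p)=\sum_x\mu(x)\delta_x(p). \]
The densities in $C_t$ with $\delta_x(p)=0$ for all $x$ form the convex set $C_t^s$. By \cite{PSSTW,KPS}, $p\in C^s_{qc}$ if and only if $p(a,b|x,y)=\tau(E_{x,a}E_{y,b})$ for projection valued measures (PVM's) $E_x$ in a C*-algebra with a tracial state $\tau$, and $p\in C_q^s$ if and only if the algebra can be chosen finite dimensional. In particular, synchronous densities satisfy $p(a,b|x,y)=p(b,a|y,x)$. The set $C^s_{qc}$ is compact.

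We put
\[ \omega(G,\pi,p)=\sum_{x,y,a,b}\pi(x,y)\lambda(x,y,a,b)p(a,b|x,y), \]
and write $\omega_t(G,\pi)$ and $\omega_t^s(G,\pi)$ for its suprema over $C_t$ and $C_t^s$. Densities are compared in total variation,
\begin{align*}
d_{x,y}(p,p')&=\tfrac12\sum_{a,b}|p(a,b|x,y)-p'(a,b|x,y)|\\
&=1-\sum_{a,b}\min\{p(a,b|x,y),p'(a,b|x,y)\}.
\end{align*}

\subsection{The Gap Function}

For $0<\alpha<1$, let $\pi_\alpha$ be the distribution that with probability $\alpha$ sends both players the same input, drawn from $\mu$, and otherwise draws from $\pi$. The distributions of this form are exactly the {\bf $\alpha$-synchronous} distributions of \cite{MS}, that is, the symmetric $\nu$ with $\nu(x,x)\ge\alpha\sum_y\nu(x,y)$ for all $x$. We have
\begin{equation}\label{mix}
\omega(G,\pi_\alpha,p)=\alpha(1-\delta(p))+(1-\alpha)\,\omega(G,\pi,p).
\end{equation}

\begin{defn} The {\bf gap function} is
\[ \Gamma_t(\alpha,\epsilon)=\sup\{\omega_t(G,\pi_\alpha)-\omega^s_t(G,\pi_\alpha):\ \omega_t(G,\pi_\alpha)\ge1-\epsilon\}, \]
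where $G$ and $\pi$ range over games and distributions of all sizes.
\end{defn}

\begin{thm}\label{main} There is a constant $c>0$ such that for $t=q,qc$ and all $\alpha,\epsilon\in(0,1)$,
\[ c\,\min\{\sqrt{\epsilon/\alpha},\,1-\alpha\}\ \le\ \frac{\Gamma_t(\alpha,\epsilon)}{1-\alpha}\ \le\ \min\{8\sqrt{\epsilon/\alpha},\,17(1-\alpha)\}. \]
\end{thm}

In particular, $\omega_t(G,\pi_\alpha)\ge1-\epsilon$ implies $\omega^s_t(G,\pi_\alpha)\ge1-9\sqrt{\epsilon/\alpha}$. In the range $\epsilon\le\alpha\le1/2$, only the constant $9$ can be improved.

\subsection{A Standard Form for Densities}

We call a density {\bf standard} if
\begin{equation}\label{std}
p(a,b|x,y)=\tau(A_{x,a}\,h\,B_{y,b}\,h),
\end{equation}
where $\tau$ is a faithful normal finite trace on a von Neumann algebra $\cl M$, the $A_x$ and $B_y$ are positive operator valued measures (POVM's) in $\cl M$, and $h\in\cl M$ is positive and invertible, has finite spectrum, and satisfies $\tau(h^2)=1$. We write $\|X\|_2^2=\tau(X^*X)$.

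If $h=\diag(h_i)$ and $\psi=\sum_ih_i\,e_i\otimes e_i$, then $\Tr(AhBh)=\langle(A\otimes B^T)\psi,\psi\rangle$. So by the Schmidt decomposition, $C_q$ is the set of standard densities over matrix algebras. The commuting case is essentially Lin's density theorem \cite{Lin}. We include the derivation from Haagerup's reduction theorem, which is also Lin's tool.

\begin{lemma}\label{dense} Every $p\in C_{qc}$ is a limit of standard densities.
\end{lemma}
\begin{proof}
Let $\cl M$ be the von Neumann algebra generated by Alice's operators, and let $\varphi$ be the restriction of the shared state to $\cl M$. Bob's operators give positive normal functionals $\varphi_{y,b}$ with $\sum_b\varphi_{y,b}=\varphi$ and $p(a,b|x,y)=\varphi_{y,b}(A_{x,a})$. Compressing to the support of $\varphi$, we may assume that $\varphi$ is faithful.

By \cite[Theorem~2.1]{HJX}, there are a von Neumann algebra $\cl R\supseteq\cl M$ with a faithful normal conditional expectation $\cl E$ onto $\cl M$, an increasing sequence of finite von Neumann subalgebras $\cl R_n$ with weak* dense union, and normal conditional expectations $\cl E_n:\cl R\to\cl R_n$ that preserve $\varphi\circ\cl E$. Then $\cl E_n(X)\to X$ weak* for each $X$, so the densities $\varphi_{y,b}\circ\cl E(\cl E_n(A_{x,a}))$ converge to $p$. Hence we may assume that $\cl M$ has a faithful normal finite trace $\tau$.

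Write $\varphi=\tau(\,\cdot\,h^2)$ with $h\in L^2(\cl M,\tau)$ positive and injective. Since $0\le\varphi_{y,b}\le\varphi$, the Radon--Nikodym theorem gives POVM's $B_y$ in $\cl M$ with $\varphi_{y,b}=\tau(\,\cdot\,hB_{y,b}h)$. Finally, approximate $h$ in $L^2$ by positive invertible elements of norm one in $L^2$ with finite spectrum.
\end{proof}

\section{Traces of POVM's}

In this section $\cl N$ is a von Neumann algebra with a faithful normal tracial state $\sigma$. We consider the densities $\sigma(F_{x,a}F_{y,b})$ given by POVM's, which also appear in \cite[Section~7]{HMNPR}. We need one step from de la Salle's orthogonalization theorem. It is the combination of \cite[Lemma~3.1]{dlS} with the polar decomposition that opens the proof of the finite case in \cite[Section~3]{dlS}.

\begin{lemma}[de la Salle]\label{dls} Let $\{F_a\}$ be a POVM in $\cl N$ with $\sum_a\sigma(F_a^2)>1-\eta$. Then $\cl N$ contains projections $q_a$ commuting with $F_a$ and a PVM $\{P_a\}$ such that $D_a=q_aF_a$ and $D=\sum_aD_a$ satisfy
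\[ \sigma(D)\ge1-\eta,\qquad D_a=D^{1/2}P_aD^{1/2}. \]
\end{lemma}

Instead of estimating $F_a-P_a$, we look for PVM's whose average dominates $D_a$.

\begin{prop}\label{two} In the situation of Lemma~\ref{dls}, there are PVM's $\{R^+_a\}$ and $\{R^-_a\}$ in $\cl N$ such that for every $a$,
\[ 0\le D_a\le F_a\quad\text{and}\quad D_a\le\tfrac12(R_a^++R_a^-). \]
\end{prop}
\begin{proof}
The first inequalities hold because $q_a$ commutes with $F_a$. Hence $0\le D\le1$, and $W=D^{1/2}+i(1-D)^{1/2}$ is unitary. Set $R^+_a=WP_aW^*$ and $R_a^-=W^*P_aW$. The cross terms cancel in the average, leaving
\[ \tfrac12(R_a^++R_a^-)=D^{1/2}P_aD^{1/2}+(1-D)^{1/2}P_a(1-D)^{1/2}\ge D_a.\qedhere \]
\end{proof}

\begin{thm}\label{povm} Let $r(a,b|x,y)=\sigma(F_{x,a}F_{y,b})$ for POVM's $F_x$ in $\cl N$. Suppose that for each $x$, either $\sum_a\sigma(F_{x,a}^2)>1-\eta_x$, or $\eta_x=0$ and $F_x$ is a PVM. Then there is $p'\in C^s_{qc}$ with
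\[ d_{x,y}(r,p')\le\eta_x+\eta_y\quad\text{for all }x,y. \]
If $\cl N$ is finite dimensional, then $p'\in C_q^s$.
\end{thm}
\begin{proof}
Take $D_{x,a}$ and $R^\pm_{x,a}$ from Proposition~\ref{two}, or all equal to $F_{x,a}$ if $\eta_x=0$. Put $D_x=\sum_aD_{x,a}$ and $\bar R_{x,a}=\frac12(R^+_{x,a}+R^-_{x,a})$. Choose independent uniform signs $s_x$, and let
\[ p'(a,b|x,y)=\bb E\,\sigma(R^{s_x}_{x,a}R^{s_y}_{y,b}). \]
This is a convex combination of synchronous densities of the required type.

If $x\ne y$, then $p'(a,b|x,y)=\sigma(\bar R_{x,a}\bar R_{y,b})$. The trace of a product of two positive elements is monotone in each of them, so both $r$ and $p'$ dominate $\sigma(D_{x,a}D_{y,b})$. Since $\sigma((1-D_x)(1-D_y))\ge0$,
\[ d_{x,y}(r,p')\le1-\sigma(D_xD_y)\le\sigma(1-D_x)+\sigma(1-D_y)\le\eta_x+\eta_y. \]

If $x=y$, consider the distribution that gives mass $\sigma(F_{x,a})$ to $(a,a)$. It shares mass $\sigma(F_{x,a}^2)$ at $(a,a)$ with $r$, and at least $\sigma(D_{x,a})$ with $p'$. So it is within $\eta_x$ of each.
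\end{proof}

\section{Rounding Almost Synchronous Densities}

As in \cite{SV,Vi,MS}, we use Connes' device \cite{Co} of compressing to the spectral projections of $h$. The compressed measurements fail to be projective by $O(\sqrt\delta)$, and Theorem~\ref{povm} repairs this at a cost of the same order. We must also show that the compression itself moves the density by only $O(\sqrt\delta)$, where the estimate in \cite{MS} is $O(\delta^{1/4})$.

Let $p$ be as in \eqref{std}, with defects $\delta_x$. Write $h=\sum_{i=1}^nh_ie_i$, with spectral projections $e_i$ and $0=h_0<h_1<\dots<h_n$. Put $f_l=e_l+\dots+e_n$ and $c_l=h_l^2-h_{l-1}^2$, so that $\sum_lc_lf_l=h^2$. Then
\[ \cl N=\bigoplus_lf_l\cl Mf_l,\qquad\sigma\Big(\bigoplus_lX_l\Big)=\sum_lc_l\tau(X_l) \]
is a von Neumann algebra with a faithful normal tracial state, and $F_{x,a}=\bigoplus_lf_lA_{x,a}f_l$ defines POVM's in $\cl N$. The map
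\[ \Phi(X)=h^{-1}\Big(\sum_lc_lf_lXf_l\Big)h^{-1} \]
on $\cl M$ is unital and positive, and
\begin{equation}\label{phi}
e_i\Phi(X)e_j=\frac{\min(h_i,h_j)}{\max(h_i,h_j)}\,e_iXe_j.
\end{equation}
The compressed density is
\begin{equation}\label{rdef}
r(a,b|x,y):=\sigma(F_{x,a}F_{y,b})=\tau(A_{x,a}\,h\,\Phi(A_{y,b})\,h).
\end{equation}
Thus compressing amounts to keeping the state and Alice's measurements, and replacing $B_{y,b}$ by $\Phi(A_{y,b})$.

\begin{lemma}\label{close} For all $x,y$ we have $d_{x,y}(p,r)\le4\sqrt{\delta_y}$.
\end{lemma}
\begin{proof}
Let $X,Y\in\cl M$ be self-adjoint and write $X_{ij}=e_iXe_j$. The $(i,j)$ and $(j,i)$ blocks of $Y-\Phi(X)$ have the same norm, so \eqref{phi} gives
\begin{equation}\label{key}
\|(Y-\Phi(X))h\|_2^2\le2\sum_{i\le j}h_j^2\Big\|Y_{ij}-\frac{h_i}{h_j}X_{ij}\Big\|_2^2\le2\|Yh-hX\|_2^2.
\end{equation}
Fix $x,y$ and set
\[ u_{ab}=\|B_{y,b}\,hA_{x,a}^{1/2}\|_2,\qquad v_{ab}=\|\Phi(A_{y,b})\,hA_{x,a}^{1/2}\|_2. \]
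A positive contraction dominates its square, so $u_{ab}^2\le p(a,b|x,y)$ and $v_{ab}^2\le r(a,b|x,y)$. Define $\gamma\ge0$ by $1-\gamma=\sum_{a,b}u_{ab}^2=\sum_b\|B_{y,b}h\|_2^2$. Using \eqref{key} and $\sum_b\|hA_{y,b}\|_2^2\le1$,
\begin{align*}
\sum_{a,b}(u_{ab}-v_{ab})^2&\le\sum_b\|(B_{y,b}-\Phi(A_{y,b}))h\|_2^2\le2\sum_b\|B_{y,b}h-hA_{y,b}\|_2^2\\
&\le2\big((1-\gamma)+1-2(1-\delta_y)\big)=4\delta_y-2\gamma.
\end{align*}
Since $\min(u^2,v^2)\ge u^2-2u|u-v|$ for $u,v\ge0$, Cauchy--Schwarz yields
\[ d_{x,y}(p,r)\le1-\sum_{a,b}\min(u_{ab}^2,v_{ab}^2)\le\gamma+2\sqrt{4\delta_y-2\gamma}. \]
This is at most $4\sqrt{\delta_y}$, because $\gamma\le2\delta_y$ and $(4\sqrt{\delta_y}-\gamma)^2\ge16\delta_y-8\gamma$.
\end{proof}

\begin{lemma}\label{proj} For all $x$ we have $1-\sum_a\sigma(F_{x,a}^2)\le\sqrt{1-(1-\delta_x)^4}$.
\end{lemma}
\begin{proof}
Call the left side $\eta$, and let $w_{ij}=\sum_a\|e_iA_{x,a}e_j\|_2^2$. The form $\tau(X^*hYh)$ is positive and $\sum_a\tau(B_{x,a}hB_{x,a}h)\le1$, so by Cauchy--Schwarz,
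\[ (1-\delta_x)^2\le\sum_a\tau(A_{x,a}hA_{x,a}h)=\sum_{i,j}h_ih_jw_{ij}. \]
By \eqref{phi} and \eqref{rdef}, $\sum\min(h_i,h_j)^2w_{ij}=1-\eta$. Also,
\[ \sum_{i,j}(h_i^2+h_j^2)w_{ij}=2\sum_a\tau(h^2A_{x,a}^2)\le2, \]
so $\sum\max(h_i,h_j)^2w_{ij}\le1+\eta$. A second use of Cauchy--Schwarz gives $(1-\delta_x)^4\le(1-\eta)(1+\eta)$.
\end{proof}

\begin{thm}\label{round} Let $t\in\{q,qc\}$ and $p\in C_t$. Then there is $p'\in C_t^s$ such that
\[ d_{x,y}(p,p')\le4\sqrt{\delta_x(p)}+4\sqrt{\delta_y(p)}\quad\text{for all }x,y. \]
In particular, $\sum_{x,y}\pi(x,y)d_{x,y}(p,p')\le8\sqrt{\delta(p)}$ for every symmetric $\pi$.
\end{thm}
\begin{proof}
By Lemma~\ref{dense} and the compactness of $C^s_{qc}$, we may assume that $p$ is standard, with $\cl M$ finite dimensional if $t=q$. The bound in Lemma~\ref{proj} is strictly less than $2\sqrt{\delta_x}$ when $\delta_x>0$, and it forces $F_x$ to be a PVM when $\delta_x=0$. So Theorem~\ref{povm} applies with $\eta_x=2\sqrt{\delta_x}$. Together with Lemma~\ref{close}, it gives $p_1\in C_t^s$ with
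\[ d_{x,y}(p,p_1)\le2\sqrt{\delta_x}+6\sqrt{\delta_y}. \]
The density $p(b,a|y,x)$ is also standard and has the same defects. Applying the argument to it, and using the symmetry of synchronous densities, we get $p_2\in C^s_t$ with $d_{x,y}(p,p_2)\le6\sqrt{\delta_x}+2\sqrt{\delta_y}$. Take $p'=\frac12(p_1+p_2)$. The last claim follows from the concavity of the square root.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let $p\in C_t$ and $\delta=\delta(p)$. By \eqref{mix} and Theorem~\ref{round},
\[ \omega(G,\pi_\alpha,p)-\omega^s_t(G,\pi_\alpha)\le(1-\alpha)\min\{1,8\sqrt\delta\}-\alpha\delta. \]
We have $\alpha\delta\le1-\omega(G,\pi_\alpha,p)$. Letting the value of $p$ tend to $\omega_t(G,\pi_\alpha)$ therefore bounds the gap by $8(1-\alpha)\sqrt{\epsilon/\alpha}$.

The right side is also at most $16(1-\alpha)^2/\alpha$, by maximizing over $\delta$, and at most $1-\alpha$. The average of these two bounds with weights $\alpha$ and $1-\alpha$ is $17(1-\alpha)^2$.
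\end{proof}

\section{A Tilted Triangle}

Classically the gap vanishes for $\alpha\ge1/2$. Indeed, replacing a deterministic strategy $(f,g)$ of defect $\delta$ by $(f,f)$ gains $\alpha\delta$ in \eqref{mix} and loses at most $(1-\alpha)\delta$. We now show that there is no such threshold for quantum strategies.

Let $G$ have inputs $\{0,1,2,3\}$ and outputs $\pm1$. Each of the six ordered pairs of distinct elements of $\{1,2,3\}$ has probability $1/7$ under $\pi$, and on these the outputs must differ. Each of $(0,1),(1,0),(0,2),(2,0)$ has probability $1/28$. On these, the player holding input $1$ must return $+1$, and the player holding input $2$ must return $-1$.

\begin{thm}\label{triangle} For every $\alpha\in(0,1)$,
\[ \omega^s_{loc}(G,\pi_\alpha)=\omega^s_{qc}(G,\pi_\alpha)=\frac{5+2\alpha}{7},\qquad\omega_q(G,\pi_\alpha)\ge\frac{5+2\alpha}{7}+\frac{3(1-\alpha)^2}{784}. \]
\end{thm}
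\begin{proof}
Given a synchronous density $p$, put $S_x=E_{x,1}-E_{x,-1}$ and $T=S_1+S_2+S_3$. Then
\[ \omega(G,\pi,p)=\frac57-\frac{\tau(T^2)}{14}+\frac{\tau(S_1-S_2)}{28}. \]
For $x=1,2,3$, expanding $T^2$ gives
\[ \tau(T^2S_x)=\tau(S_x)+2\tau(T)+\tau(S_1S_2S_3+S_3S_2S_1). \]
Hence $\tau(S_1-S_2)=\tau(T^2(S_1-S_2))\le2\tau(T^2)$, and $\omega(G,\pi,p)\le5/7$. Equality holds for the scalars $S_1=S_3=1$, $S_2=-1$. The first claim now follows from \eqref{mix}.

For the second, let $0<u<1$, $v=\sqrt{1-u^2}$ and $h^2=\frac12\diag(1+u,1-u)$. With $X,Z$ the Pauli matrices, let both players use
\[ S_0=1,\quad S_1=\tfrac{\sqrt3}2Z+\tfrac12X,\quad S_2=-\tfrac{\sqrt3}2Z+\tfrac12X,\quad S_3=-X \]
in \eqref{std}. We have $\Tr(ZhZh)=1$, $\Tr(XhXh)=v$, $\Tr(Zh^2)=u$ and $\Tr(XhZh)=\Tr(Xh^2)=0$. So the resulting density $p_u$ satisfies
\[ \omega(G,\pi,p_u)=\frac57+\frac{\sqrt3\,u}{28}-\frac{3(1-v)}{28},\qquad\delta(p_u)=\frac{25(1-v)}{112}. \]
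As $1-v\le u^2$, its value for $\pi_\alpha$ exceeds the synchronous value by at least $(1-\alpha)\sqrt3\,u/28-u^2/4$. Take $u=\sqrt3(1-\alpha)/14$.
\end{proof}

\begin{remark} As $u\to0$, the density $p_u$ has defects $O(u^2)$, while its value shows that its distance from $C^s_{qc}$ is of order $u$. So the exponent in Theorem~\ref{round} is optimal even for symmetric densities with four inputs and two outputs.
\end{remark}

\section{Games with the Largest Gap}

For fixed $\alpha$, the tilted triangle says nothing about small $\epsilon$. To cover all $\alpha$ and $\epsilon$, we need games in which nearly all of the players' losses occur on the synchronicity check.

\begin{thm}\label{family} There are constants $c_1>0$ and $m_0$ with the following property. For every integer $m\ge m_0$ and every $\zeta>0$, there are a game $G$, a distribution $\pi$ and $p\in C_q$ such that
\[ \omega(G,\pi,p)\ge1-\zeta,\qquad\max_x\delta_x(p)\le\frac1{m^2}+\zeta,\qquad\omega^s_{qc}(G,\pi)\le1-\frac{c_1}m. \]
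\end{thm}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $m$ be the least integer that is at least each of $m_0$, $\sqrt{2\alpha/\epsilon}$ and $4/(c_1(1-\alpha))$, and let $\zeta=\alpha/m^2$. By \eqref{mix},
\[ \omega_q(G,\pi_\alpha)\ge1-\frac{2\alpha}{m^2}\ge1-\epsilon,\qquad\omega^s_{qc}(G,\pi_\alpha)\le1-\frac{c_1(1-\alpha)}m. \]
So for $t=q,qc$ the gap is at least $c_1(1-\alpha)/(2m)$. By the choice of $m$, $1/m$ is at least a constant times $\min\{\sqrt{\epsilon/\alpha},1-\alpha\}$.
\end{proof}

The rest of this section proves Theorem~\ref{family}. The game has two halves that share one projection. For synchronous players, the first half forces its trace to be at least $\frac12$, and the second forces it to be at most $\frac12-\frac1{2m}$, with errors that are linear in the losing probability. However, the first half can be won with a state that is not maximally entangled and gives the projection weight $\frac12-\frac1{2m}$.

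Perfect play with such states is studied in \cite{RLKAA,La,Ma}; in particular, Lalonde \cite{La} showed that they can be necessary. We join the two halves by embezzlement \cite{vDH}, an idea that we take from Coladangelo's game \cite{Col}.

\subsection{Systems of Tests}

Consider a finite set of {\bf questions} $x$, each with a finite answer set $O_x$. A {\bf test} is an expression $(x,S)\Rightarrow(y,S')$ with $x\ne y$, $S\subseteq O_x$ and $S'\subseteq O_y$. A {\bf system} is a probability distribution on tests. Given PVM's $E_x$ in a C*-algebra with a tracial state $\tau$, we write $E_x(S)=\sum_{a\in S}E_{x,a}$ and define their {\bf cost} to be
\[ \ell=\bb E\,\tau\big(E_x(S)(1-E_y(S'))\big). \]
We will often use that projections $P,Q$ satisfy
\begin{equation}\label{tr}
\tau(P)\le\tau(Q)+\tau(P(1-Q)),\qquad|\tau(P)-\tau(Q)|\le\|P-Q\|_2^2.
\end{equation}

A system defines a game $(G,\pi)$ whose inputs are the questions and the tests. A test has answers $0$ and $1$. The referee draws a test, sends it to a random player, and sends $x$ or $y$, with equal probability, to the other. In the first case the players lose if $x$ is answered in $S$ and the test is answered $0$. In the second they lose if the test is answered $1$ and $y$ is answered outside $S'$. To have a single output set $O$, we fix a surjection from $O$ onto each answer set. On equal inputs we impose the synchronous rule.

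\begin{lemma}\label{game} If every family of PVM's has cost at least $\ell_0$, then $\omega^s_{qc}(G,\pi)\le1-\ell_0/4$.
\end{lemma}
\begin{proof}
Fix a synchronous strategy and a test. Let $P=E_x(S)$ and $Q=E_y(S')$, and let $R$ be the projection for answering $1$ to the test. The losing probability on this test is $\frac12(\|P(1-R)\|_2^2+\|R(1-Q)\|_2^2)$. This is at least $\frac14\|P(1-Q)\|_2^2$, because $\|P(1-Q)\|_2\le\|P(1-R)\|_2+\|R(1-Q)\|_2$.
\end{proof}

\subsection{Traces in the Magic Square}

The Mermin--Peres square \cite{Me,Pe} is the array of real symmetric $4\times4$ matrices
\[ (M_c)=\begin{pmatrix}Z\otimes1&1\otimes Z&Z\otimes Z\\1\otimes X&X\otimes1&X\otimes X\\Z\otimes X&X\otimes Z&Y\otimes Y\end{pmatrix}. \]
A {\bf line} is a row or a column. The matrices in a line commute. Their product is $-1$ for the last column and $1$ for the other lines, and we call this the sign of the line. The answers to a line are the four assignments of $\pm1$ to its cells whose product is its sign. A choice of a PVM for each line gives two self-adjoint unitaries for each cell $c$, namely $R_c$ from its row and $C_c$ from its column.

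The approximate anticommutation in the next proof is standard, compare \cite{WBMS}. What matters for us is that the resulting bound on traces is linear in $d$.

\begin{lemma}\label{square} Let $d=\sum_c\|R_c-C_c\|_2^2$. Then $|\tau(R_c)|$ and $|\tau(C_c)|$ are at most $9d/4$ for every $c$, and every projection in the six PVM's has trace at most $\frac14+2d$.
\end{lemma}
\begin{proof}
Let $r_i$ and $s_j$ be the signs of the rows and columns. We use only that their product is $-1$, so by permuting and transposing it suffices to treat $R_{11}$. We have
\begin{align*}
R_{11}R_{22}&=r_1r_2\,R_{12}R_{13}R_{23}R_{21}\approx r_1r_2\,C_{12}C_{13}C_{23}C_{21}=r_1r_2s_3\,C_{12}C_{33}C_{21}\\
&\approx r_1r_2s_3\,C_{12}R_{33}C_{21}=r_1r_2r_3s_3\,C_{12}R_{32}R_{31}C_{21}\\
&\approx r_1r_2r_3s_3\,C_{12}C_{32}C_{31}C_{21}=-C_{22}C_{11}\approx-R_{22}R_{11}.
\end{align*}
Each cell is exchanged once, at a cost of $\|R_c-C_c\|_2$. So $N=R_{11}R_{22}+R_{22}R_{11}$ satisfies $\tau(N^2)\le9d$. Expanding $N^2$ shows that $\tau(R_{11}N^2)=4\tau(R_{11})$, which gives the first claim. Each projection for a row has the form $\frac14(1\pm R_c\pm R_{c'}\pm R_{c''})$, and similarly for a column, which gives the second.
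\end{proof}

\subsection{The Construction}

We first describe a system with continuous parameters, and make it finite in Subsection~\ref{strategy}. Let $m\ge2$, $\theta=1/m$ and
\[ h=\tfrac12\diag\big(\sqrt{1-\theta},\sqrt{1-\theta},\sqrt{1+\theta},\sqrt{1+\theta}\big). \]
From now on $e_1,\dots,e_4$ is the standard basis. Let $V_0$ be the span of $e_1,e_2$, let $V_1=V_0^\perp$, and let $K=\mathrm O(2)\times\mathrm O(2)$ be the stabilizer of $V_0$ in the orthogonal group $\mathrm O(4)$. Let $V_{c,s}$ be the eigenspace of $M_c$ for $s=\pm1$, and let $L_1$ be the first row. Put $S_0=\{1,\dots,m-1\}$, and $S_j=S_0\cup\{j\}$ for $m\le j\le2m$.

The questions of the {\bf first kind}, with their {\bf ideal} PVM's on $\bb C^4$, are:
\begin{itemize}
\item $(L,U)$, for a line $L$ and $U\in\mathrm O(4)$: jointly measure $UM_cU^T$, $c\in L$;
\item $(c,U)$, for a cell $c$ and $U\in\mathrm O(4)$: measure $UM_cU^T$;
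\item $(\mathsf b,g)$, for $g\in\mathrm O(4)$: measure in the basis $ge_1,\dots,ge_4$;
\item $(\mathsf k,k)$, for $k\in K$: measure in the basis $ke_1,\dots,ke_4$.
\end{itemize}
The questions of the {\bf second kind}, with ideal PVM's on $\bb C^{2m}\otimes\bb C^2$, are:
\begin{itemize}
\item $*$, with answers $1,\dots,2m$: measure the first factor in its standard basis;
\item $[L,j]$, for a line $L$ and $m\le j\le2m$: jointly measure $W_j(M_c\otimes1_m)W_j^*$, $c\in L$.
\end{itemize}
Here $W_j$ is a unitary that carries the $+1$ eigenspace of $M_{11}\otimes1_m$ onto $\bb C^{S_j}\otimes\bb C^2$. Both spaces have dimension $2m$.

We also need a random basis. Choose $(t_2,t_3,t_4)$ uniformly from the probability simplex, and let $g_0$ be the reflection that exchanges $e_2$ and $(0,\sqrt{t_2},\sqrt{t_3},\sqrt{t_4})$. Choose $k_0\in K$ uniformly and put $g=k_0g_0$. Then $ge_1=k_0e_1\in V_0$.

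The system picks one of the following six families with equal probability. Unless otherwise stated, all choices are uniform and independent. We write $\{c=s\}$ for the set of answers to a line that assign $s$ to $c$.
\begin{enumerate}
\item[(T1)] Choose $U$, $c$, $s$. Choose $U'$ uniformly subject to $U'V_{c,s}=h^2UV_{c,s}$, and choose one of the two lines $L$ through $c$. Test
\[ ((L,U),\{c=s\})\Rightarrow((c,U'),\{s\}). \]
\item[(T2)] Choose $g$ as above and $i\in\{2,3,4\}$. Choose $U$ uniformly subject to $Ue_1\in\bb R\,h^2ge_i$. Test
\[ ((\mathsf b,g),\{i\})\Rightarrow((L_1,U),\{(1,1,1)\}). \]
\item[(T3)] Choose $g=k_0g_0$ as above and $i\in\{1,2\}$. Let $k=k_0$ if $i=1$, and let $k$ be $k_0$ with its first two columns exchanged if $i=2$. Test
\[ ((\mathsf b,g),\{1\})\Rightarrow((\mathsf k,k),\{i\}). \]
\item[(T4)] Choose $k\in K$. Test $((\mathsf k,k),\{1,2\})\Rightarrow(*,S_0)$.
\item[(T5)] Choose $j$. Test $(*,S_j)\Rightarrow([L_1,j],\{(1,1)=1\})$.
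\item[(T6)] Choose $j$, $c$, $s$, and let $L$ and $L'$ be the row and the column of $c$. Test $([L,j],\{c=s\})\Rightarrow([L',j],\{c=s\})$.
\end{enumerate}

\subsection{Synchronous Strategies}

\begin{prop}\label{sound} There are constants $c_0>0$ and $m_0$ such that for $m\ge m_0$, every family of PVM's that is a Borel simple function of the parameters has cost $\ell\ge c_0/m$.
\end{prop}
\begin{proof}
Each of the six families has conditional cost at most $6\ell$. All implied constants below are universal.

The matrix $4h^2=\diag(1-\theta,1-\theta,1+\theta,1+\theta)$ acts on the Grassmannians of one and two dimensional subspaces of $\bb R^4$. These are compact manifolds, the action is smooth in $\theta$, and it is the identity at $\theta=0$. So on each of them, the image of the uniform measure has density $1+O(\theta)$, uniformly.

{\it Step 1: the squares indexed by $U$ are nearly consistent.} Let $d(U)$ be the quantity of Lemma~\ref{square} for the questions $(L,U)$. In (T1), put
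\[ P=E_{(L,U)}(\{c=s\}),\quad Q=E_{(c,U'),s},\quad\Delta=\bb E\|P-Q\|_2^2,\quad\beta=\bb E|\tau(Q)-\tfrac12|. \]
The row and the column through $c$ are compared with the same $Q$, so
\[ \|R_c-C_c\|_2^2=4\|P_{row}-P_{col}\|_2^2\le8\|P_{row}-Q\|_2^2+8\|P_{col}-Q\|_2^2. \]
Averaging over the nine cells gives $\bb E\,d(U)\le144\Delta$. By \eqref{tr} and Lemma~\ref{square},
\[ \beta\le\Delta+\tfrac98\,\bb E\,d(U)\le163\Delta. \]
The law of $(c,s,U')$ has a density $\rho=1+O(\theta)$ with respect to the uniform law. Under the uniform law $\tau(Q)$ has mean $\frac12$, since the projections for $s=\pm1$ sum to $1$. Hence
\[ \bb E\big[\tau(Q)-\tfrac12\big]=\bb E\big[(\tau(Q)-\tfrac12)(1-\rho^{-1})\big]=O(\theta\beta). \]
Also $\bb E\,\tau(P)=\frac12$, since $s$ is independent of $(L,U,c)$. The identity
\[ \|P-Q\|_2^2=2\tau(P(1-Q))+\tau(Q)-\tau(P) \]
now gives $\Delta\le12\ell+O(\theta\Delta)$. If $m_0$ is large enough, then $\Delta\le24\ell$, and so $\bb E\,d(U)=O(\ell)$ for uniform $U$.

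{\it Step 2: a lower bound on $z=\tau(E_*(S_0))$.} The $K$-orbits on the unit sphere of $\bb R^4$ are the level sets of $t(v)=v_1^2+v_2^2$, and $t$ is uniform on $[0,1]$ when $v$ is uniform on the sphere. For $i\ge2$, the law of $ge_i$ is $K$-invariant, and $t(ge_i)=t_i$ has density $2(1-t)\le2$. So $ge_i$ has density at most $2$ on the sphere. For $m_0$ large, it follows that the matrix $U$ in (T2) has density at most $4$ on $\mathrm O(4)$.

By Step 1 and Lemma~\ref{square}, the projection on the right of (T2) therefore has expected trace at most $\frac14+O(\ell)$. By \eqref{tr}, so does the projection on the left. Summing over $i=2,3,4$ and taking complements,
\[ \bb E\,\tau(E_{(\mathsf b,g),1})\ge\tfrac14-O(\ell). \]
In (T3), $k$ is uniform and independent of $i$, so \eqref{tr} gives
\[ \bb E\,\tau(E_{(\mathsf k,k)}(\{1,2\}))\ge\tfrac12-O(\ell). \]
Then (T4) gives $z\ge\frac12-O(\ell)$.

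{\it Step 3: an upper bound on $z$.} Let $d_j$ be the quantity of Lemma~\ref{square} for the questions $[L,j]$. For fixed $j$ and $c$, the cost of (T6) averaged over $s$ is $\|R_c-C_c\|_2^2/8$. So $\bb E\,d_j=O(\ell)$. By (T5), \eqref{tr} and Lemma~\ref{square},
\[ \frac{mz+1}{m+1}=z+\frac{1-z}{m+1}=\bb E\,\tau(E_*(S_j))\le\tfrac12+O(\ell). \]
By Step 2, the left side is at least $\frac12+\frac1{2(m+1)}-O(\ell)$. Hence $\frac1{2(m+1)}=O(\ell)$.
\end{proof}

\subsection{A Strategy That Is Not Synchronous}\label{strategy}

\begin{proof}[Proof of Theorem~\ref{family}]
Partition each of $\mathrm O(4)$ and $K$ into finitely many Borel pieces of small diameter, and choose a point in each piece. In every test, replace each parameter by the chosen point of its piece, using the partition of $K$ for the questions $(\mathsf k,k)$. This gives a finite system, and we let $(G,\pi)$ be its game. PVM's for the finite system pull back to simple functions of the parameters, with the same cost. So Proposition~\ref{sound} and Lemma~\ref{game} give $\omega^s_{qc}(G,\pi)\le1-c_0/(4m)$, for any choice of partitions.

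From now on $E_x$ denotes the ideal PVM, and Bob uses its transpose. The players represent each answer by a fixed element of $O$. We regard a test $(x,S)\Rightarrow(y,S')$ from (T1)--(T4) as an input of the first kind, and assign to its answer $1$ the projection $R$ onto $h\ran E_x(S)$. A test from (T5) or (T6) is of the second kind, with $R=E_x(S)$.

{\it Inputs of the first kind.} Suppose that the players share $\psi=\sum_ih_{ii}\,e_i\otimes e_i$. On a test from (T1)--(T4) paired with $x$, they lose with probability $\|(1-R)hE_x(S)\|_2^2=0$, where the norm is that of $\Tr$. On a test from (T1)--(T3) paired with $y$, they lose with probability $\|(1-E_y(S'))hR\|_2^2$. This is a uniformly continuous function of the parameters. It vanishes for the original tests, because there
\[ \ran E_y(S')=h^2\ran E_x(S). \]
So it is at most $\zeta/2$ if the partitions are fine enough.

For any PVM $\{E_a\}$, the map $A\mapsto\sum_aE_aAE_a$ is an orthogonal projection for $\|\cdot\|_2$ that fixes the scalars. So each defect is
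\[ 1-\sum_a\Tr(E_ahE_ah)=\Big\|h-\sum_aE_ahE_a\Big\|_2^2\le\|h-\tfrac12\|_2^2\le\theta^2. \]

{\it Inputs of the second kind.} Suppose that the players share the maximally entangled vector $\psi'$ on two copies of $\bb C^{2m}\otimes\bb C^2$. Then all defects vanish, and they always win (T5) and (T6), since $E_x(S)=E_y(S')$ in these tests.

{\it Joining the two strategies.} Let $V_0'=\bb C^{S_0}\otimes\bb C^2$ and $V_1'=(V'_0)^\perp$, and let $w_0=(1-\theta)/2$ and $w_1=(1+\theta)/2$. Then
\[ \psi=\sqrt{w_0}\,\psi_0+\sqrt{w_1}\,\psi_1,\qquad\psi'=\sqrt{w_0}\,\psi'_0+\sqrt{w_1}\,\psi_1', \]
with the same weights, for unit vectors $\psi_i\in V_i\otimes V_i$ and $\psi_i'\in V_i'\otimes V_i'$.

By the embezzlement theorem of van Dam and Hayden \cite{vDH}, there is a unit vector $\chi\in\bb C^n\otimes\bb C^n$, for some $n$, with the following property. For every unit vector $\phi\in V\otimes V$ with $\dim V\le4m$, there are isometries $J,J':\bb C^n\to V\otimes\bb C^n$ such that $\|(J\otimes J')\chi-\phi\otimes\chi\|\le\zeta/4$.

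Let $\xi_0,\xi_1$ be the standard basis of $\bb C^2$, and let the players share
\[ \big(\sqrt{w_0}\,\xi_0\otimes\xi_0+\sqrt{w_1}\,\xi_1\otimes\xi_1\big)\otimes\chi. \]
On an input of the first kind, a player maps $\xi_i\otimes\bb C^n$ into $V_i\otimes\bb C^n$ by his or her isometry for $\psi_i$, for $i=0,1$, and then measures the ideal PVM. On an input of the second kind, the player does the same with $V_i'$ and $\psi_i'$. This defines $p\in C_q$.

If both inputs are of the same kind, then the vector being measured is within $\zeta/4$ of $\psi\otimes\chi$ or $\psi'\otimes\chi$. So the probabilities computed above change by at most $\zeta/2$. The only pairs of different kinds that are asked consist of $*$ and a test from (T4). For such a test, $R$ is the projection onto $V_0$. So the test is answered $1$ exactly when $i=0$, which is exactly when $*$ is answered in $S_0$, and the players win. Thus $\omega(G,\pi,p)\ge1-\zeta$ and $\delta_x(p)\le\theta^2+\zeta$ for all $x$.
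\end{proof}

We have not tried to optimize the constants in Theorem~\ref{main}. The games of Theorem~\ref{family} have $2m$ outputs, whereas the tilted triangle has two, which suggests the following question.

\begin{prob} Does the lower bound in Theorem~\ref{main} hold for games with a bounded number of outputs, or for graph colouring games?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BJ} W.~Bolduc and M.~Jennings, {\it Quantum coloring games on complete graphs}, arXiv:2611.19002.

\bibitem{Col} A.~Coladangelo, {\it A two-player dimension witness based on embezzlement, and an elementary proof of the non-closure of the set of quantum correlations}, Quantum 4 (2020), 282.

\bibitem{Co} A.~Connes, {\it Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem{Cu} E.~Culf, {\it Almost perfect strategies for projection games are approximately tracial}, arXiv:2603.14746.

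\bibitem{vDH} W.~van Dam and P.~Hayden, {\it Universal entanglement transformations without communication}, Phys. Rev. A 67 (2003), 060302.

\bibitem{HJX} U.~Haagerup, M.~Junge and Q.~Xu, {\it A reduction method for noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc. 362 (2010), 2125--2165.

\bibitem{HMNPR} J.~W.~Helton, H.~Mousavi, S.~S.~Nezhadi, V.~I.~Paulsen and T.~B.~Russell, {\it Synchronous values of games}, arXiv:2109.14741.

\bibitem{KPS} S.-J.~Kim, V.~I.~Paulsen and C.~Schafhauser, {\it A synchronous game for binary constraint systems}, J. Math. Phys. 59 (2018), 032201.

\bibitem{La} O.~Lalonde, {\it Maximally entangled states are not complete for pseudo-telepathy}, arXiv:2608.05378.

\bibitem{Lin} J.~Lin, {\it Tracially embeddable strategies: lifting MIP$^*$ tricks to MIP$^{co}$}, arXiv:2304.01940.

\bibitem{LM1} {\it LIN-MIP$^*$ = RE}, preprint, arXiv:2612.47621.

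\bibitem{LM2} {\it LIN-MIP$^*$ = RE with perfect completeness and optimal communication}, preprint, arXiv:2612.47756.

\bibitem{Ma} L.~Man\v{c}inska, {\it The right entanglement for perfect nonlocality and zero-error communication}, arXiv:2610.06512.

\bibitem{MS} A.~Marrakchi and M.~de la Salle, {\it Almost synchronous correlations and Tomita-Takesaki theory}, arXiv:2307.08129.

\bibitem{Me} N.~D.~Mermin, {\it Simple unified form for the major no-hidden-variables theorems}, Phys. Rev. Lett. 65 (1990), 3373--3376.

\bibitem{Pad} C.~Paddock, {\it Rounding near-optimal quantum strategies for nonlocal games to strategies using maximally entangled states}, arXiv:2203.02525.

\bibitem{PSSTW} V.~I.~Paulsen, S.~Severini, D.~Stahlke, I.~G.~Todorov and A.~Winter, {\it Estimating quantum chromatic numbers}, J. Funct. Anal. 270 (2016), 2188--2222.

\bibitem{Pe} A.~Peres, {\it Incompatible results of quantum measurements}, Phys. Lett. A 151 (1990), 107--108.

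\bibitem{RLKAA} M.~J.~Renner, E.~P.~Lobo, A.~Konderak, R.~Augusiak and A.~Ac\'in, {\it All pure entangled states can lead to fully nonlocal correlations}, arXiv:2604.26605.

\bibitem{dlS} M.~de la Salle, {\it Orthogonalization of positive operator valued measures}, C. R. Math. Acad. Sci. Paris 360 (2022), 549--560; arXiv:2103.14126.

\bibitem{SV} W.~Slofstra and T.~Vidick, {\it Entanglement in non-local games and the hyperlinear profile of groups}, Ann. Henri Poincar\'e 19 (2018), 2979--3005.

\bibitem{Vi} T.~Vidick, {\it Almost synchronous quantum correlations}, J. Math. Phys. 63 (2022), 022201.

\bibitem{WBMS} X.~Wu, J.-D.~Bancal, M.~McKague and V.~Scarani, {\it Device-independent parallel self-testing of two singlets}, Phys. Rev. A 93 (2016), 062121.

\end{thebibliography}

\end{document}
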